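# Shared Entanglement Lowers the Error Probability of the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement between transmitter and receiver cannot increase the capacity of a classical channel. It can reduce the error probability, but the known examples are channels constructed for that purpose. This paper shows that it does so on the additive white Gaussian noise channel with equal-energy inputs. At every signal-to-noise ratio, there is an interval of rates above the critical rate on which entanglement-assisted codes beat every unassisted code by a constant factor, for all large blocklengths. The factor is given in closed form and tends to $\pi/4$ as the rate decreases to the critical rate. The amount of entanglement need not grow with the blocklength. The limit $\pi/4$ is optimal for schemes that combine basis measurements on a maximally entangled state with independent random codewords.

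## I. Introduction

A communication system is judged by the error probability it attains at a given rate, power, and blocklength. For the additive white Gaussian noise (AWGN) channel, Shannon [1] determined the smallest error probability up to a constant factor at all rates between the critical rate and capacity. His lower bound comes from packing cones, and his upper bound from drawing codewords at random on a sphere.

This theory assumes classical terminals. Suppose instead that the transmitter and the receiver hold the two halves of an entangled state, while the channel stays classical. Capacity does not change [2]. Whether the error probability changes is a finer question, and to our knowledge it has been open for the AWGN channel.

### A. State of the Art

Entanglement-assisted coding over classical channels has been studied from two directions.

i) **Channels with an advantage.** Cubitt *et al.* [3] used Kochen–Specker sets to construct channels on which entanglement increases the number of messages that can be sent without error. Leung *et al.* [4] obtained a gain in zero-error capacity. Prevedel *et al.* [5] and Hemenway *et al.* [6] studied small channels on which entanglement helps to convey one bit. More recently, Yao and Jafar [7] found capacity gains when the transmitter observes a channel state. None of these results covers the AWGN channel.

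ii) **Limits on the advantage.** Matthews [8] raised the question of how much entanglement can help in general. He showed that the meta-converse of Polyanskiy, Poor, and Verdú [9] is the exact performance of non-signaling codes, a class that contains the entanglement-assisted ones. For equal-energy inputs to the AWGN channel, the meta-converse is Shannon's cone-packing bound [10]. Barman and Fawzi [11] proved that assistance multiplies the probability of correct decoding by at most $e/(e-1)$.

Above the critical rate, any advantage must therefore fit inside the constant-factor gap between Shannon's two bounds. Beating random coding is not enough to establish one. We also need a converse that holds for unassisted codes and fails for assisted ones.

### B. Contributions

Let $\epsilon$ and $\epsilon_{\rm ea}$ be the minimum error probabilities without and with entanglement, and let $-\rho$ be the slope of the sphere-packing exponent at the rate of the code. For $0<\rho<1$, we prove that
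$$\limsup_{n\to\infty}\frac{\epsilon_{\rm ea}}{\epsilon}\le\kappa(\rho),$$
where $\kappa$ is the explicit function (9). Since $\kappa(\rho)\to\pi/4$ as $\rho\to1$, entanglement helps at every signal-to-noise ratio (SNR). We do not determine the exact assisted error probability.

As in [3], the encoder measures in a basis that depends on the message. We choose the bases at random and give each outcome its own random codeword. The decoder is the quadratically weighted measurement of Holevo [12], and its analysis refines an estimate of Tyson [13]. The limit is computed by the resolvent method of Marchenko and Pastur [14], whose law was applied to the discrimination of random states by Montanaro [15].

The comparison with unassisted codes rests on a lemma about partial coverings of the sphere, a topic that goes back to Erdős, Few, and Rogers [16]. Hoehner and Kur [17] treated antipodal families of caps, whereas we need arbitrary families of exponential size. Our proof uses Šidák's inequality [18]. The principle that invariance under small random perturbations forces Poisson behavior appears in [19].

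Section II gives the system model, and Section III the nonasymptotic bounds. Section IV expands the likelihood around its saddlepoint, and Section V derives the main results. Sections VI–VIII contain numerical values, a discussion, and conclusions. The longer proofs are in the appendices.

## II. System Model

Fix an SNR $P>0$. The channel is
$$Y=\sqrt{nP}\,x+Z,\qquad x\in\mathbb S^{n-1},\quad Z\sim\mathcal N(0,I_n).$$
Thus every input has energy $nP$, as in [1]. Logarithms are natural, and the capacity is $C=\frac12\log(1+P)$. We fix a rate $0<R<C$ and let the message be uniform on $\{1,\dots,M\}$, where $M=\lceil e^{nR}\rceil$.

An *entanglement-assisted code* consists of:

1. A finite-dimensional bipartite quantum state, shared before the message is chosen.
2. For each message $m$, a measurement on the transmitter's half with finitely many outcomes. Each outcome is labeled by the point $x\in\mathbb S^{n-1}$ to be sent.
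3. For each output $y$, a measurement $\{B_m(y)\}_{m=1}^M$ on the receiver's half, with $B_m(y)\succeq0$ and $\sum_mB_m(y)=I$. Its outcome is the decoded message.

We write $\epsilon_{\rm ea}(n,M)$ for the infimum of the average error probability over these codes, and $\epsilon(n,M)$ for the infimum over ordinary codes. By averaging, shared classical randomness reduces neither quantity.

## III. Preliminaries and Nonasymptotic Bounds

### A. Preliminaries

Let $\nu$ be the uniform probability measure on $\mathbb S^{n-1}$. Given $x$, the direction $\omega=Y/\|Y\|$ has density $f(\langle x,\omega\rangle)$ with respect to $\nu$, where
$$f(c)=e^{-nP/2}\,\mathsf E\big[e^{c\sqrt{nP}\|Z\|}\big].$$
The function $f$ is increasing and log-convex.

Let $p(c)=\nu\{\omega:\langle x,\omega\rangle\ge c\}$ be the measure of a cap. For $0<u<M$, define $c_n(u)$ by $p(c_n(u))=u/M$, and set
$$\delta_n=\frac{f(c_n(1))}{M},\qquad h_n(u)=\frac{f(c_n(u))}{f(c_n(1))}.$$
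We put $h_n(u)=0$ for $u\ge M$. Then $h_n$ is nonincreasing and $h_n(1)=1$. If $x$ or $\omega$ is uniform on the sphere, then $U=Mp(\langle x,\omega\rangle)$ is uniform on $(0,M)$, and
$$f(\langle x,\omega\rangle)=M\delta_n\,h_n(U).\tag{1}$$
In this notation, the cone-packing bound is $\epsilon_{\rm sp}=\delta_n\int_1^\infty h_n(u)\,du$.

### B. Nonasymptotic Bounds

For an unassisted code $x_1,\dots,x_M$, the maximum-likelihood decoder depends only on $\omega$. Let $U_m=Mp(\langle x_m,\omega\rangle)$. By (1), the error probability is
$$\delta_n\int\Big(\sum_mh_n(U_m)-\max_mh_n(U_m)\Big)\,d\nu(\omega).\tag{2}$$

To state the assisted bound, fix an integer $d\ge1$. Let $w_1,\dots,w_M$ be independent copies of $h_n(U^*)$, where $U^*$ is the minimum of $d$ independent uniform variables on $(0,M)$. Independently, let $v_1,\dots,v_M$ be independent uniform unit vectors in $\mathbb C^d$. Put
$$A=\sum_mw_m^2v_mv_m^*,\qquad k(u)=(1-u/M)^{d-1}.$$
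For every $g\ge0$,
$$\frac1d\,\mathsf E\sum_mg(w_m)=\int_0^Mg(h_n(u))\,k(u)\,du.\tag{3}$$
For $z>0$, define
$$S_n(z)=\int_0^M\frac{h_n^2}{z+h_n^2}\,k\,du,\qquad T_n(z)=\frac1d\,\mathsf E\operatorname{tr}\big[A(z+A)^{-1}\big].$$

**Proposition 1.** For every $\mu>0$, there is a code that uses a maximally entangled state of local dimension $d$ and has error probability at most
$$\delta_n\left[\int_0^Mh_n(1-k)\,du+\frac2\pi\int_0^\infty\frac{S_n(z)-T_n(z)}{\sqrt z}\,dz+\mu-\int_0^M\frac{\mu h_n}{\mu+h_n}\,k\,du\right].\tag{4}$$

*Proof.* For each message $m$, draw a Haar-distributed orthonormal basis $v_{m,1},\dots,v_{m,d}$ of $\mathbb C^d$ and uniform codewords $x_{m,1},\dots,x_{m,d}$, all independently. To send $m$, the transmitter measures its half of $d^{-1/2}\sum_i|i\rangle|i\rangle$ in the complex conjugate of the $m$-th basis. The outcome $j$ is uniform and leaves the receiver's half in the state $v_{m,j}$. The transmitter sends $x_{m,j}$.

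The receiver computes $U_{m,j}=Mp(\langle x_{m,j},\omega\rangle)$. For each $m$, it retains the index $j$ with the smallest $U_{m,j}$, and sets $w_m=h_n(U_{m,j})$ and $v_m=v_{m,j}$ for that index. For fixed $\omega$, these variables have the joint law described above. The receiver then measures with
$$B_m=w_m^2A^{-1/2}v_mv_m^*A^{-1/2}.$$
Inverses are taken on the range of $A$, and the kernel is assigned to an arbitrary message. The state $v_m$ is decoded correctly with probability at least $a_m^2$, where $a_m=w_mv_m^*A^{-1/2}v_m$.

Count every discarded index as an error. By (1), the ensemble average of the error probability is at most
$$\delta_n\left[\int_0^Mh_n(1-k)\,du+\frac1d\,\mathsf E\sum_mw_m(1-a_m^2)\right].$$
We have $\sum_mw_ma_m=\operatorname{tr}\sqrt A$ and $\sum_ma_m^2\le\sum_m\operatorname{tr}B_m\le d$. Moreover, for all $w\ge0$ and real $a$,
$$w(1-a^2)=2w(1-a)-w(1-a)^2,\qquad w(1-a)^2+\mu a^2\ge\frac{\mu w}{\mu+w}.$$
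Hence
$$\sum_mw_m(1-a_m^2)\le2\Big(\sum_mw_m-\operatorname{tr}\sqrt A\Big)+\mu d-\sum_m\frac{\mu w_m}{\mu+w_m}.$$
Apply the identity $\sqrt\lambda=\frac1\pi\int_0^\infty\frac{\lambda}{z+\lambda}\frac{dz}{\sqrt z}$ to each $w_m^2$ and to each eigenvalue of $A$. Taking expectations and using (3) gives (4). Some realization of the bases and codewords is at least as good as the average. ∎

## IV. Saddlepoint Expansion

Both (2) and (4) depend on the channel only through $\delta_n$ and $h_n$. The factor $\delta_n$ cancels when we compare them, so it suffices to expand $h_n$.

The saddlepoint of the integral defining $f(c)$ lies at $\|Z\|=\sqrt n\,G(c)$, where
$$G(c)=\tfrac12\Big(c\sqrt P+\sqrt{c^2P+4}\Big).$$
For $0<c<1$, let
$$\beta(c)=\frac{c}{1-c^2},\qquad s(c)=\frac{\sqrt P\,G(c)}{\beta(c)}.$$
The function $s$ is strictly decreasing, because $G(c)/c$ and $1-c^2$ are. Set
$$c_R=\sqrt{1-e^{-2R}},\qquad\rho=s(c_R)-1.\tag{5}$$
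Then $\rho$ decreases continuously in $R$. It equals $0$ at $R=C$ and $1$ at the critical rate
$$R_{\rm cr}=\tfrac12\log\Big(\tfrac12+\tfrac P4+\tfrac12\sqrt{1+P^2/4}\Big).$$

**Proposition 2.** Let $0<R<C$.

*Part 1:* For every $u>0$, we have $h_n(u)\to u^{-1-\rho}$.

*Part 2:* For every $\rho'>\rho$ and all large $n$, we have $h_n(u)\le u^{-1-\rho'}$ on $(0,1]$.

*Part 3:* $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\int_K^\infty h_n(u)\,du=0$.

*Proof.* See Appendix A. ∎

*Remark 1.* Parts 1 and 3 give $\epsilon_{\rm sp}\sim\delta_n/\rho$.

## V. Expansions of the Unassisted and Assisted Error Probabilities

From now on, $R_{\rm cr}<R<C$, so $0<\rho<1$. We first determine the benchmark that an assisted code has to beat.

**Lemma 3.** Let $u_n\to u\in(0,\infty)$. For each $n$, take any $M$ caps of $\mathbb S^{n-1}$, each of measure $u_n/M$. The uncovered part of the sphere has measure at least $e^{-u}-o(1)$.

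*Proof.* See Appendix B. ∎

**Proposition 4 (Unassisted codes).** As $n\to\infty$,
$$\frac{\epsilon(n,M)}{\delta_n}\to\frac{\Gamma(1-\rho)}{\rho}.\tag{6}$$

*Proof.* Take any sequence of codes, and let $N_t(\omega)=\#\{m:h_n(U_m)>t\}$. The integrand in (2) equals $\int_0^\infty(N_t-1)_+\,dt$.

The variable $N_t$ counts how many of $M$ caps contain $\omega$. Each cap has measure $u_n(t)/M$, where $u_n(t)\to t^{-1/(1+\rho)}$ by Part 1 of Proposition 2. Therefore
$$\int(N_t-1)_+\,d\nu=u_n(t)-1+\nu\{N_t=0\}.$$
Let $g(u)=u-1+e^{-u}$. Lemma 3 and Fatou's lemma give
$$\liminf_n\frac{\epsilon(n,M)}{\delta_n}\ge\int_0^\infty g\big(t^{-1/(1+\rho)}\big)\,dt=\int_0^\infty(1-e^{-u})u^{-1-\rho}\,du=\frac{\Gamma(1-\rho)}\rho.$$

Conversely, independent uniform codewords have average error probability
$$\delta_n\int_0^Mh_n(u)\big[1-(1-u/M)^{M-1}\big]\,du.$$
The bracket is at most $\min\{1,u\}$ and tends to $1-e^{-u}$. Proposition 2, with $\rho'<1$, gives the matching upper bound. ∎

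For the assisted bound, define
$$\theta=\frac{\pi}{2(1+\rho)},\qquad\gamma_1=\int_0^\infty\frac{du}{1+u^{2+2\rho}}=\frac{\theta}{\sin\theta},\qquad\gamma_2=\int_0^\infty\frac{du}{1+u^{1+\rho}}=\frac{2\theta}{\sin2\theta}.$$

**Lemma 5.** If $d=d_n\to\infty$ and $d_n/M\to0$, then
$$\int_0^\infty\frac{S_n(z)-T_n(z)}{\sqrt z}\,dz\to\frac{\gamma_1^{1+\rho}}{\rho}\cdot\frac{\sqrt\pi\,\Gamma(1-\rho)}{\Gamma(3/2-\rho)}.\tag{7}$$

*Proof.* See Appendix C. ∎

**Theorem 6 (Gain from entanglement).** For every $P>0$ and $R_{\rm cr}<R<C$,
$$\limsup_{n\to\infty}\frac{\epsilon_{\rm ea}(n,M)}{\epsilon(n,M)}\le\kappa(\rho),\tag{8}$$
where
$$\kappa(\rho)=\frac{2\gamma_1^{1+\rho}}{\sqrt\pi\,\Gamma(3/2-\rho)}-\frac1{\Gamma(1-\rho)}\left(\frac{\rho\gamma_2}{1+\rho}\right)^{1+\rho}.\tag{9}$$
The bound is met by the codes of Proposition 1 whenever $d_n\to\infty$ and $d_n/M\to0$.

*Proof.* We take limits in (4). Since $1-k(u)\le\min\{1,du/M\}$, the first integral is at most
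$$\frac dM\int_0^Ku\,h_n(u)\,du+\int_K^\infty h_n(u)\,du.$$
By Proposition 2, this vanishes as $n\to\infty$ and then $K\to\infty$. The second integral is given by Lemma 5. By Fatou's lemma, the lower limit of the third is at least
$$\int_0^\infty\frac{\mu\,du}{1+\mu u^{1+\rho}}=\gamma_2\,\mu^{\rho/(1+\rho)}.$$
Choose $\mu=(\rho\gamma_2/(1+\rho))^{1+\rho}$, for which $\mu-\gamma_2\mu^{\rho/(1+\rho)}=-\mu/\rho$. Then
$$\limsup_n\frac{\epsilon_{\rm ea}(n,M)}{\delta_n}\le\frac1\rho\left[\frac{2\gamma_1^{1+\rho}\,\Gamma(1-\rho)}{\sqrt\pi\,\Gamma(3/2-\rho)}-\mu\right].$$
Dividing by (6) proves (8). ∎

**Corollary 7.** For every $P>0$ and $q>\pi/4$, there is an $R_q>R_{\rm cr}$ such that, for each $R\in(R_{\rm cr},R_q)$ and all large $n$,
$$\epsilon_{\rm ea}(n,M)\le q\,\epsilon(n,M).$$
This is achieved with a maximally entangled state whose dimension does not depend on $n$.

*Proof.* As $R\downarrow R_{\rm cr}$, we have $\rho\uparrow1$, $\gamma_1^{1+\rho}\to\pi^2/8$, $\Gamma(3/2-\rho)\to\sqrt\pi$, and $\Gamma(1-\rho)\to\infty$. Hence $\kappa(\rho)\to\pi/4$, and $\kappa(\rho)<q$ on an interval $(R_{\rm cr},R_q)$.

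Fix $R$ in this interval. Suppose that, for every fixed $d$, the best code of dimension $d$ violated the inequality for infinitely many $n$. We could then let $d_n\to\infty$ so slowly that $d_n/M\to0$ and the inequality still fails infinitely often. This contradicts Theorem 6. ∎

Neither other bases nor a better decoder can improve the limit $\pi/4$ for this scheme.

**Proposition 8 (Ensemble converse).** In the encoder of Proposition 1, fix the dimensions $d_n$ and the $M$ bases arbitrarily, and keep the codewords independent and uniform. Let $\bar\epsilon_n$ be the ensemble average of the error probability under optimal decoding. Then
$$\liminf_{n\to\infty}\frac{\bar\epsilon_n}{\epsilon(n,M)}\ge\underline\kappa(\rho):=\frac{\rho\,\gamma_2^{\rho}}{2\,\Gamma(3-\rho)}.\tag{10}$$
Moreover, $\underline\kappa(\rho)\to\pi/4$ as $\rho\uparrow1$.

*Proof.* See Appendix D. ∎

## VI. Numerical Examples

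The table evaluates (9) and (10). The two ratios depend on $P$ and $R$ only through $\rho$. The rates are for an SNR of 0 dB, where capacity is $0.5$ bits per channel use.

| $\rho$ | $R$ (bits) | Achievable ratio $\kappa(\rho)$ | Ensemble converse $\underline\kappa(\rho)$ |
|---|---|---|---|
| $\to1$ | 0.194 | 0.785 | 0.785 |
| 0.95 | 0.203 | 0.834 | 0.732 |
| 0.90 | 0.211 | 0.879 | 0.678 |
| 0.80 | 0.230 | 0.957 | 0.574 |
| 0.75 | 0.241 | 0.990 | 0.523 |

Just above the critical rate, entanglement removes about 21% of the errors of the best unassisted code. The guaranteed gain shrinks to about 1% at $\rho=0.75$.

## VII. Discussion

### A. Origin of the Factor $\pi/4$

The following explanation is not used in the proofs. Near the critical rate, most errors involve two candidate codewords, with likelihoods $a$ and $b$.

Suppose the terminals share a classical $d$-valued key. The candidates have the same key with probability $1/d$, and the receiver then loses $\min\{a,b\}$.

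With entanglement, the candidates instead come with quantum states whose squared overlap is of order $1/d$. The best measurement loses, on average, about $1/d$ times $ab/(a+b)$.

At $\rho=1$, the log-likelihood ratio $t=\log(a/b)$ is asymptotically uniform once pairs are weighted by $\sqrt{ab}$. The ratio of the two losses is therefore
$$\frac{\int_{\mathbb R}(2\cosh(t/2))^{-1}\,dt}{\int_{\mathbb R}e^{-|t|/2}\,dt}=\frac\pi4.$$

### B. What Remains Open

Proposition 8 concerns independent random codewords and maximally entangled states. It is not a converse for all assisted codes, and the exact asymptotics of $\epsilon_{\rm ea}$ remain unknown.

Our bound shows no gain near capacity. We also make no claim at or below the critical rate, or for codes whose codewords may have energy less than $nP$.

## VIII. Summary and Conclusions

On the equal-energy AWGN channel, at every SNR and at rates just above the critical rate, a fixed amount of entanglement reduces the minimum error probability by a constant factor. The factor we attain approaches $\pi/4$ at the critical rate. Thus a quantum advantage in coding over classical channels occurs on the standard Gaussian model, and it persists as the blocklength grows.

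## Appendix A: Proof of Proposition 2

The density of $\|Z\|$ is proportional to $r^{n-1}e^{-r^2/2}$. Laplace's method gives, for every real $c$,
$$\frac1n\log f(c)\to\Lambda(c):=\frac{1-P}2+\max_{r>0}\Big(c\sqrt P\,r+\log r-\frac{r^2}2\Big).$$
The maximizer is $G(c)$, so $\Lambda'=\sqrt P\,G$. Since $\log f$ is convex, $(\log f)'/n\to\Lambda'$ uniformly on compact sets.

Next, $-p'(c)$ is proportional to $(1-c^2)^{(n-3)/2}$. Concavity of $\log(1-c^2)$ gives
$$\frac{p'(c+t)}{p'(c)}\le e^{-(n-3)\beta(c)t}\qquad(0<c<1,\ |c+t|<1).\tag{11}$$
Let $H_n=-p'/p$, so that $1/H_n(c)=\int_0^{1-c}p'(c+t)/p'(c)\,dt$. By (11), $H_n\ge(n-3)\beta$ on $(0,1)$. Rescaling $t$ by $n$ and using dominated convergence shows that $H_n/n\to\beta$ uniformly on compact subsets of $(0,1)$. Also $\frac1n\log p(c)\to\frac12\log(1-c^2)$ there, so $c_n(u)\to c_R$ for every fixed $u$.

The chain rule gives
$$-\frac{d\log h_n(u)}{d\log u}=\frac{(\log f)'(c)}{H_n(c)}\quad\text{at }c=c_n(u).\tag{12}$$
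The right side converges to $s(c)$ uniformly on compact subsets of $(0,1)$. Integrating from $u=1$ proves Part 1.

For $u\le1$, we have $c\ge c_n(1)$. The right side of (12) is then at most $(1+o(1))s(c)\le(1+o(1))s(c_n(1))$, uniformly in $c$. This proves Part 2.

For Part 3, note that $\int_0^{c_R}\beta=R$ and $s>1$ on $(0,c_R]$. Since $\Lambda'=s\beta$, there is a $c_1\in(0,c_R)$ with $\Lambda(c_R)-\Lambda(c_1)>R$. For $u\ge1$ with $c_n(u)\ge c_1$, equation (12) gives $h_n(u)\le u^{-1-\rho/2}$ when $n$ is large. The remaining values of $u$ contribute at most $Mf(c_1)/f(c_n(1))\to0$ to the integral. ∎

## Appendix B: Proof of Lemma 3

We use Šidák's inequality [18]: for any centered Gaussian vector $(X_m)$ and any thresholds $(t_m)$,
$$\mathsf P\big[|X_m|<t_m\text{ for all }m\big]\ge\prod_m\mathsf P\big[|X_m|<t_m\big].$$

Let $x_1,\dots,x_M$ be the centers of the caps. Write $c=c_n(u_n)\to c_R$ and $\beta=\beta(c_R)$. On $\mathbb R^n$, define
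$$V(y)=\mathbb 1\{\langle x_m,y\rangle<c\|y\|\text{ for all }m\}.$$
Expectations of functions on $\mathbb R^n$ refer to the standard Gaussian measure. We must show that $\ell:=\liminf_n\mathsf EV\ge e^{-u}$. Pass to a subsequence along which $\mathsf EV\to\ell$.

Let $Y_0$ and $W$ be independent standard Gaussian vectors. For $t>0$, put
$$r=e^{-t/n},\qquad\eta=\sqrt{1-r^2},\qquad Y_\pm=rY_0\pm\eta W.$$

*Step 1: Two reflected points are often both uncovered.* Fix $t>0$ and $a\in(0,1)$. We construct nonnegative functions $L$ and $\Delta$ of $Y_0$ such that
$$\mathsf E[V(Y_+)V(Y_-)\mid Y_0]\ge e^{-2L}-\Delta,\tag{13}$$
$$\lim_n\mathsf EL=ue^{\beta a},\qquad\limsup_n\mathsf E\Delta\le2ue^{\beta a-\beta c_Rt/2}.\tag{14}$$

Let $e_0=Y_0/\|Y_0\|$, and let $W_\perp$ be the part of $W$ orthogonal to $e_0$. Since $n\eta^2\to2t$,
$$\sqrt n\big(\|Y_\pm\|-\langle e_0,Y_\pm\rangle\big)=\frac{\sqrt n\,\eta^2\|W_\perp\|^2}{\|Y_\pm\|+\langle e_0,Y_\pm\rangle}\to t\quad\text{in probability}.$$
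Hence, outside an event of probability $o(1)$, both $Y_+$ and $Y_-$ are uncovered whenever
$$\sqrt n\,\langle x_m-ce_0,Y_\pm\rangle<c_Rt-a\quad\text{for all }m\text{ and both signs}.\tag{15}$$

Put $\xi=r\|Y_0\|/\sqrt n$ and $s_m=n(\langle x_m,e_0\rangle-c)$. The left side of (15) equals $\xi s_m\pm X_m$, where $X_m=\sqrt n\,\eta\langle x_m-ce_0,W\rangle$. Given $Y_0$, the vector $(X_m)$ is centered Gaussian. Let
$$q_m=\mathsf P[\xi s_m+X_m\ge c_Rt-a\mid Y_0].$$
By Šidák's inequality, the conditional probability of (15) is at least
$$\prod_m(1-2q_m)_+\ge e^{-2\sum_mq_m}-2\sum_mq_m^2.$$
Here we used $0\le e^{-2q}-(1-2q)_+\le2q^2$.

The event $\mathcal E=\{|\xi-1|\le n^{-1/4}\}$ has probability $1-o(1)$ and is independent of the uniform vector $e_0$. By Appendix A, $M$ times the density of $s_m$ tends to $u\beta e^{-\beta s}$. By (11), it is at most a constant times $e^{-\beta s/2}$ for $s>0$, and a constant times $e^{2\beta|s|}$ for $s<0$.

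The conditional variance of $X_m$ is $n\eta^2(1-c^2-2cs_m/n)$. It is bounded, and for fixed $s_m$ it tends to $\sigma^2=2t(1-c_R^2)$. Thus, on $\mathcal E$, the probability $q_m$ has a uniformly Gaussian tail as $s_m\to-\infty$. Let $g_1,g_2$ be independent standard normal variables. For $j=1,2$, dominated convergence gives
$$\mathsf E\Big[\mathbb 1_{\mathcal E}\sum_mq_m^j\Big]\to u\int_{\mathbb R}\beta e^{-\beta s}\,\mathsf P[s+\sigma g_1\ge c_Rt-a]^j\,ds=ue^{\beta a-\beta c_Rt}\,\mathsf E\,e^{\beta\sigma\min_{i\le j}g_i}.$$
Since $\beta^2\sigma^2/2=\beta c_Rt$, the limit is $ue^{\beta a}$ for $j=1$. For $j=2$, the bound $\min\{g_1,g_2\}\le(g_1+g_2)/2$ shows that it is at most $ue^{\beta a-\beta c_Rt/2}$.

Take $L=\mathbb 1_{\mathcal E}\sum_mq_m$. Let $\Delta$ be the sum of $2\mathbb 1_{\mathcal E}\sum_mq_m^2$, the indicator of $\mathcal E^c$, and the conditional probability of the exceptional event preceding (15). Then (13) and (14) hold.

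*Step 2: Choosing a scale at which the two points decouple.* Let $O_tg(y)=\mathsf E\,g(ry+\eta W)$ be the Ornstein–Uhlenbeck semigroup. It multiplies Hermite polynomials of degree $j$ by $e^{-jt/n}$. Hence $\phi(t)=\mathsf E[V\,O_tV]$ is nonincreasing and takes values in $[0,1]$.

Fix $t_0>0$ and an integer $J$. Some $t\in\{t_0,8t_0,\dots,8^{J-1}t_0\}$ satisfies $\phi(2t)-\phi(16t)\le1/J$. Along a further subsequence, this $t$ does not depend on $n$. Put $\bar V=O_tV$. The Hermite expansion gives
$$\mathsf E\big(O_{t'}V-\bar V\big)^2\le\phi(2t)-\phi(2t')\le\frac1J\qquad(t\le t'\le8t),$$
$$\mathsf E\big(\bar V(Y_+)-\bar V(Y_0)\big)^2=2\big(\phi(2t)-\phi(3t)\big)\le\frac2J.$$

The correlation between $Y_+$ and $Y_-$ is $2r^2-1=e^{-t'/n}$, where $t'\to4t$. Let $F=1/(\bar V+a)$. Both $F$ and $F\bar V$ are bounded by $1/a$ and are $a^{-2}$-Lipschitz functions of $\bar V$. In the following chain, each $\approx$ therefore hides an error of at most $2a^{-2}J^{-1/2}$:
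$$\begin{aligned}\mathsf E[F(Y_0)V(Y_+)V(Y_-)]&\approx\mathsf E[(FV)(Y_+)\,V(Y_-)]=\mathsf E[FV\,O_{t'}V]\\&\approx\mathsf E[(F\bar V)(Y_+)\,V(Y_+)]\\&\approx\mathsf E[(F\bar V)(Y_0)\,V(Y_+)]=\mathsf E[F\bar V^2]\le\mathsf EV.\end{aligned}$$

On the other hand, (13), the Cauchy–Schwarz inequality, and Jensen's inequality bound the first expression below by
$$\mathsf E[Fe^{-2L}]-\frac{\mathsf E\Delta}a\ge\frac{(\mathsf Ee^{-L})^2}{\mathsf E[1/F]}-\frac{\mathsf E\Delta}a\ge\frac{e^{-2\mathsf EL}}{\mathsf EV+a}-\frac{\mathsf E\Delta}a.$$
Let $n\to\infty$, and then $J,t_0\to\infty$. By (14),
$$\ell(\ell+a)\ge\exp(-2ue^{\beta a}).$$
Letting $a\to0$ gives $\ell\ge e^{-u}$. ∎

## Appendix C: Proof of Lemma 5

*Step 1: An exact identity.* Fix $z>0$, and put
$$A'=A-w_1^2v_1v_1^*,\qquad D=A'(z+A')^{-1},\qquad\zeta=v_1^*Dv_1\in[0,1).$$
Since $v_1^*(z+A')^{-1}v_1=(1-\zeta)/z$, the Sherman–Morrison formula gives
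$$w_1^2\,v_1^*(z+A)^{-1}v_1=\frac{w_1^2}{w_1^2+z/(1-\zeta)}.$$
The weight $w_1$ is independent of $\zeta$. Summing over messages and using (3), we obtain
$$T_n(z)=\mathsf E\,S_n\Big(\frac z{1-\zeta}\Big).\tag{16}$$

Adding $w^2vv^*$, with $\|v\|=1$, to a positive semidefinite matrix $Q$ increases $\operatorname{tr}[Q(z+Q)^{-1}]$ by an amount in $[0,w^2/(z+w^2)]$. This again follows from the Sherman–Morrison formula. As $\mathsf E\zeta=\mathsf E\operatorname{tr}D/d$, we get
$$0\le T_n(z)-\mathsf E\zeta\le S_n(z)/M.\tag{17}$$
Furthermore, $(1-\zeta)S_n(z)\le S_n(z/(1-\zeta))\le S_n(z)$. Together with (16) and (17), this gives
$$0\le S_n-T_n\le\min\{S_n,S_n^2\}.\tag{18}$$

*Step 2: Pointwise limits.* Put $\alpha=1/(2+2\rho)$. Since $h^2/(z+h^2)\le h/(2\sqrt z)$, Parts 1 and 3 of Proposition 2 give
$$S_n(z)\to S(z):=\gamma_1z^{-\alpha}.$$

Given $A'$, the variance of $\zeta$ is at most $\operatorname{tr}D^2/(d(d+1))\le1/d$. The Efron–Stein inequality, with the increment bound of Step 1, gives $\mathsf{Var}[\operatorname{tr}D/d]\le S_n(z)/d$. Thus $\mathsf{Var}\,\zeta\to0$.

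Along any subsequence with $T_n(z)\to t\in[0,1]$, it follows from (17) that $\zeta\to t$ in probability. The functions $S_n$ are monotone and their limit is continuous, so (16) yields
$$t=\gamma_1z^{-\alpha}(1-t)^\alpha.$$
This equation has a unique root $T(z)\in(0,1)$. Therefore $T_n(z)\to T(z)$.

*Step 3: Integration.* Choose $\rho<\rho'<1$. For $z\ge1$ and large $n$, Proposition 2 gives
$$S_n(z)\le\int_0^1\frac{du}{1+zu^{2+2\rho'}}+\frac1z\int_1^\infty h_n\,du\le\text{const}\cdot z^{-1/(2+2\rho')}.$$
By (18), the integrand of (7) is thus dominated on $[1,\infty)$ by an integrable function. Near the origin,
$$\int_0^b\frac{S_n(z)}{\sqrt z}\,dz\le\int_0^M\min\{2\sqrt b,\pi h_n\}\,du\le2K\sqrt b+\pi\int_K^\infty h_n\,du.$$
By Part 3 of Proposition 2, this is uniformly small for large $K$ and small $b$. We may therefore pass to the limit in (7).

The limit $S(z)$ exceeds $t$ exactly when $\sqrt z<(\gamma_1/t)^{1+\rho}$. Likewise, $T(z)>t$ exactly when $\sqrt z<(\gamma_1/t)^{1+\rho}\sqrt{(1-t)_+}$. Fubini's theorem and an integration by parts give
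$$\int_0^\infty\frac{S-T}{\sqrt z}\,dz=2\gamma_1^{1+\rho}\int_0^\infty\frac{1-\sqrt{(1-t)_+}}{t^{1+\rho}}\,dt=\frac{\gamma_1^{1+\rho}}\rho\int_0^1\frac{t^{-\rho}}{\sqrt{1-t}}\,dt.$$
The last integral equals $\sqrt\pi\,\Gamma(1-\rho)/\Gamma(3/2-\rho)$. ∎

## Appendix D: Proof of Proposition 8

Here the decoder may use $r=\|Y\|$ as well as $\omega$. Define
$$g_r(u)=e^{\sqrt{nP}\,r\,(c_n(u)-c_n(1))},\qquad\tau_m=\sum_jg_r(U_{m,j})\,v_{m,j}v_{m,j}^*.$$
Then
$$\frac{\bar\epsilon_n}{\delta_n}=\frac1d\,\mathsf E\min_{\{B_m\}}\sum_m\operatorname{tr}[\tau_m(I-B_m)].\tag{19}$$
The expectation is over the codewords and over $r$, whose law is that of $\|Z\|$ tilted by $e^{c_n(1)\sqrt{nP}\,r}$. By Laplace's method, $r/\sqrt n\to G(c_R)$ in probability. By Appendix A, $n(c_n(u)-c_n(1))\to-\log u/\beta(c_R)$. Hence $g_r(u)\to u^{-1-\rho}$ in probability, uniformly on compact subsets of $(0,\infty)$.

Fix $K$. Obtain $\tau_l'$ from $\tau_l$ by deleting the terms with $U_{l,j}>K$, and put $Q_m=\sum_{l\ne m}\tau_l'$. The sum in (19) also equals $\sum_m\sum_{l\ne m}\operatorname{tr}[\tau_lB_m]$. Average the two expressions, and use $B_m\succeq B_m^2$ and $I-B_m\succeq(I-B_m)^2$. With $w=g_r(U_{m,j})$ and $v=v_{m,j}$, the sum is at least
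$$\frac12\sum_{m,j}\Big(w\|v-B_mv\|^2+\|Q_m^{1/2}B_mv\|^2\Big)\ge\frac12\sum_{m,j}w\,v^*Q_m(w+Q_m)^{-1}v.\tag{20}$$
The last step minimizes each term over the vector $B_mv$.

For any vectors $(b_l)_{l\ne m}$, completing the square gives
$$v^*Q_m(w+Q_m)^{-1}v\ge2\operatorname{Re}\sum_lv^*\sqrt{\tau_l'}\,b_l-\Big\|\sum_l\sqrt{\tau_l'}\,b_l\Big\|^2-w\sum_l\|b_l\|^2.$$
Take $b_l=\sqrt{\tau_l'}\,(w+\tau_l')^{-1}v$, and write $D_l=\tau_l'(w+\tau_l')^{-1}$. The right side becomes
$$\sum_lv^*D_lv-\sum_{l\ne l'}v^*D_lD_{l'}v.$$

Given $r$ and $U_{m,j}=u$, the matrices $D_l$ are independent, each with mean $\lambda(u)I/(M-1)$, where
$$\lambda(u)=\frac{M-1}M\int_0^K\frac{g_r(u')}{g_r(u)+g_r(u')}\,du'.$$
The quadratic form in (20) is nonnegative, so its conditional mean is at least $(\lambda-\lambda^2)_+$. Consequently,
$$\frac{\bar\epsilon_n}{\delta_n}\ge\frac12\,\mathsf E\int_0^Mg_r(u)\big(\lambda(u)-\lambda(u)^2\big)_+\,du.$$
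As $n\to\infty$ and then $K\to\infty$, we have $\lambda(u)\to\gamma_2u$. Fatou's lemma gives
$$\liminf_n\frac{\bar\epsilon_n}{\delta_n}\ge\frac12\int_0^{1/\gamma_2}\frac{\gamma_2u-\gamma_2^2u^2}{u^{1+\rho}}\,du=\frac{\gamma_2^\rho}{2(1-\rho)(2-\rho)}.$$
Dividing by (6) proves (10). Finally, $\gamma_2\to\pi/2$ as $\rho\uparrow1$, so $\underline\kappa(\rho)\to\pi/4$. ∎
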